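# Knotted scroll rings from two light flashes in a model for the photosensitive Belousov–Zhabotinsky reaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light entering a photosensitive Belousov–Zhabotinsky layer is attenuated with depth, and this can be used to initiate planar scroll rings at a chosen distance from the boundary [Azhand et al., arXiv:1601.00848]. Here we prove, for the same modified complete Oregonator model, that two patterned flashes initiate a scroll wave whose filament is any prescribed knot or link. One flash yields only trivial links, so two is the minimum. The only assumption on the kinetics is that the dark steady state is unstable, which holds for the parameters of Azhand et al. The position of the filament can also be prescribed. This is possible within a sublayer at the illuminated boundary, and throughout the layer if the dark oscillation is unique and linearly stable. The results hold in sufficiently thick layers of any fixed optical thickness, over any prescribed finite number of periods.

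## I. Introduction

Excitable and oscillatory media support waves that rotate around a singularity of their phase. In three dimensions these scroll waves are organized by curves called filaments. Winfree and Strogatz pointed out that closed filaments may be knotted and linked [1]. Such states have been studied in detail by simulation, where the concentration field can be prescribed at every point of the volume [2,3].

In the laboratory the initial state has to be made from outside. The photosensitive Belousov–Zhabotinsky (PBZ) reaction is suited to this, because light can extinguish the upper part of a wave and leave a filament along the cut [4,5]. Azhand, Buchholz, Totz and Engel determined numerically the thicknesses and intensities for which this produces a planar ring near a no-flux boundary, and they also tested inclined rings [6]. Cincotti et al. later used a light template to create a ring threaded by two filaments that end on the boundaries [7]. We know of no illumination protocol for a general knot or link.

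The obstacle is geometric. A projected image has two spatial degrees of freedom, and its intensity always decreases with depth. A single cut therefore lies on a graph over the plane, whereas a knot needs one strand to pass over another.

This paper shows that a second cut removes the obstacle. The first flash writes a small loop beneath every crossing of the desired link. The second flash erases the upper part of each loop, spares the lower part, and writes the remaining strands between the loose ends.

Three ingredients are borrowed. The critical stimulus that sends an oscillator to its phaseless set is Winfree's [8]; see also Refs. [9,10]. The splitting of a link into overpasses and underpasses is classical [11]. The Oregonator is known to be a competitive system, and much of Lemma 1 is contained in that theory [12–14]. What is new is the two-flash construction and its proof.

Section II introduces the model and states the result. Section III treats the kinetics in the dark. Sections IV and V determine the effect of the first and the second flash. Section VI assembles the link and accounts for finite pulse duration and for diffusion.

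## II. Model

The modified complete Oregonator [6,15] reads

$$
\begin{aligned}
\partial_t u&=\epsilon_u^{-1}\,[u-u^2+w(q-u)]+\nabla^2u,\\
\partial_t v&=u-v,\\
\partial_t w&=\epsilon_w^{-1}\,[\phi+fv-w(q+u)]+\delta\nabla^2w .
\end{aligned}\tag{1}
$$

All parameters are positive, $q<1$, and $\phi\ge0$ is the light-induced bromide flow. The state $X=(u,v,w)$ lies in the forward invariant region $\Omega=\{u>q,\ v>0,\ w>0\}$. We write $\pi X=(u,v)$ and $\mathbf e_w=(0,0,1)$. As in Ref. [6], the *filament* is the set where $(u,v)$ equals a fixed reference point.

Light enters at $z=0$ and decays as $e^{-\mu z}$. We measure all lengths in units of $1/\mu$, so that $\zeta=\mu z$ is the optical depth and $x$ is the scaled horizontal position. The layer is $Q\times[0,m]$ with no-flux boundaries, where $Q$ is a rectangle and $m=\mu d$. A *thick layer* means large thickness $d$ at fixed $Q$ and $m$. The words "above" and "below" refer to smaller and larger $\zeta$.

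A *flash* gives each vertical column one short pulse,

$$
\phi=\epsilon_w\,J(x)\,e^{-\zeta}\,\chi_s\big(t-t(x)\big). \tag{2}
$$

Here $\chi_s\ge0$ is a smooth bump of unit area and duration $s$. The dose mask $J>0$ and the timing mask $t(x)$ are $C^1$. For $s\to0$ we obtain the *ideal flash* $X\mapsto X+Je^{-\zeta}\mathbf e_w$. Outside the flashes the layer is dark.

Let $\dot X=F(X)$ denote the dark kinetics without diffusion, and $\Phi_t$ its flow. It has one equilibrium $E$ in $\Omega$, given by

$$
u_E^2+(f+q-1)u_E=q(1+f),\qquad v_E=u_E,\qquad w_E=\frac{fu_E}{q+u_E}.
$$

We assume throughout that **$E$ is linearly unstable**. Since
$$\det DF(E)=-\frac{u_E(q+u_E)+2qw_E}{\epsilon_u\epsilon_w}<0,$$
$E$ then has a one-dimensional stable manifold $S$ and a two-dimensional unstable manifold $W$. Section III shows that $W$ is bounded by a periodic orbit $\Gamma$ and that $\pi\Gamma$ is a Jordan curve around $\pi E$.

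The parameters of Ref. [6] are $\epsilon_u=0.07$, $\epsilon_w=\epsilon_u/90$, $f=1.16$ and $q=0.002$. They give $u_E=0.02331$ and $w_E=1.0683$. To three digits the characteristic polynomial is $\lambda^3+35.2\lambda^2-331\lambda+89.3$. It is negative at $\lambda=1$, so the assumption holds.

**Theorem.** *Let the layer start from a uniform state $X_0\in\Omega\setminus S$. There is an $M\in(0,\infty]$, depending only on the kinetics and on $X_0$, with the following property.*

*Choose $m>0$ and a smooth link $L$ in the interior of the layer, lying in $\zeta<M$. Choose a tolerance $\varepsilon>0$ and a reference point enclosed by $\pi\Gamma$. Then there are two flashes of finite duration and a time $T_0$ such that, for every $T_1>T_0$ and all sufficiently large $d$, the solution of (1) has these properties for $T_0\le t\le T_1$:*

*(a) The filament is a $C^1$ link, isotopic to $L$ and within Hausdorff distance $\varepsilon$ of $L$.*

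*(b) The pair $(u,v)$ winds once about the reference point around each component. At distances greater than $\varepsilon$ from $L$ it has full amplitude: it lies outside $\pi\Gamma$ or within $\varepsilon$ of $\pi\Gamma$.*

*If $\Gamma$ is the only periodic orbit and is linearly stable, then $M=\infty$, and $X_0$ may be any smooth field with values in $\Omega\setminus S$.*

Every link can be compressed vertically into $\zeta<\min(M,m)$. Hence **every knot and link type can be initiated, at every optical thickness**, without any further hypothesis.

A resting state under background light has $u=v\ne u_E$, and by Lemma 1(b) below it is not on $S$. The resting medium of Ref. [6], with $\phi=0.014$, is therefore an admissible starting point.

## III. Kinetics of the uniform dark medium

The region $\Omega$ contains a compact absorbing set. Indeed, $u$ is eventually confined to a compact subinterval of $(q,\infty)$, and the equations for $v$ and $w$ are linear and damped. There is thus a compact global attractor $\mathcal A$, which contains $W$ and all periodic orbits.

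### A. Order structure

For two dark solutions put $y=(u-\tilde u,\ \tilde v-v,\ w-\tilde w)$, and let bars denote their mean. Then

$$
\begin{aligned}
-\dot y_1&=\epsilon_u^{-1}[(2\bar u+\bar w-1)y_1+(\bar u-q)y_3],\\
-\dot y_2&=y_1+y_2,\\
-\dot y_3&=\epsilon_w^{-1}[\bar w y_1+fy_2+(q+\bar u)y_3].
\end{aligned}\tag{3}
$$

Tangent vectors obey equations of the same form. Call a vector *ordered* if $y\ge0$ or $y\le0$ componentwise, and *strictly ordered* if the inequalities are strict. Two states are ordered if their difference is. A set is *unordered* if no two distinct points of it are ordered. Since $\mathbf e_w$ is ordered, $\pi$ is injective on unordered sets.

The off-diagonal coefficients in (3) are nonnegative and irreducible. A nonzero ordered vector was therefore strictly ordered at all earlier times. In particular, a vector that is not ordered never becomes ordered.

**Lemma 1.**

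*(a) $\mathcal A$ is unordered. No nonzero tangent vector of $W$ or of a periodic orbit is ordered.*

*(b) $S$ is the set of states that remain ordered with $E$ for all $t\ge0$. It is closed in $\Omega$, and its chords and tangents are strictly ordered.*

*(c) Compact subsets of $\Omega\setminus S$ are attracted to $\mathcal A\setminus W$.*

*(d) Every orbit outside $S$ tends to a periodic orbit. The projection of every periodic orbit is a Jordan curve enclosing $\pi E$.*

*Proof.* (a) For a nonzero ordered solution, the second line of (3) makes $|y_2|$ grow exponentially as $t\to-\infty$. The differences and tangent vectors in question are bounded in backward time.

(b) By the Perron–Frobenius theorem the stable eigenvector of $E$ is strictly ordered. The chords and tangents of $S$ are thus strictly ordered near $E$, and by backward flow everywhere. Conversely, if an orbit stays ordered with $E$, so does its limit set. By (a) that set is $\{E\}$.

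(c) By (b), a compact subset of $\Omega\setminus S$ eventually consists of states not ordered with $E$. For such states near $E$, the unstable component of $X-E$ is at least a fixed fraction of $|X-E|$, and it grows in an adapted norm. The orbits therefore stay a fixed distance from $E$. The limit set of the compact set is compact and invariant and misses $E$, so it misses $W$.

(d) Hirsch's theorem states that a compact limit set of a competitive system in a convex open subset of $\mathbb R^3$ is a periodic orbit if it contains no equilibrium [13; 14, Thm. 3.4.1]. With (c) this gives the first claim.

By (a), a periodic orbit projects to a Jordan curve. Span the orbit by a disc in $\Omega$. The projection of every forward image of this disc covers the interior of the curve, and hence so does $\pi\mathcal A$. The part of $\mathcal A$ over the closed interior is an invariant topological disc. It contains an equilibrium, which must be $E$. ∎

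### B. The cycle and its phase

**Lemma 2.** *There are a periodic orbit $\Gamma=\{\gamma(t)\}$ of period $T$, an open invariant set $B\supset S\cup W$, a $C^1$ function $\vartheta:B\setminus S\to\mathbb R/T\mathbb Z$, and times $\tau_n\to\infty$ with the following properties.*

*(a) $\vartheta(\Phi_tX)=\vartheta(X)+t$, and $\Phi_{\tau_n}X\to\gamma(\vartheta(X))$ in $C^1$ on compact subsets of $B\setminus S$.*

*(b) Compact subsets of $B$ are attracted to $W\cup\Gamma$.*

*(c) $\pi W$ is the interior of $\pi\Gamma$, and $\vartheta$ winds once around $E$ in $W$.*

*If $\Gamma$ is the only periodic orbit and is linearly stable, then $B=\Omega$.*

*Proof.* (a) Take $P\in W\setminus\{E\}$, and let $\Gamma$ be its limit cycle. By (3) the inverse monodromy matrix is positive. So $\Gamma$ has a simple multiplier $r_s>0$, smaller in modulus than the others, with a strictly ordered eigenvector. By Lemma 1(a) it is not the trivial multiplier, and thus $r_s<1$. The remaining multiplier $r$ is real and positive.

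Points of the local strong stable manifold of $\Gamma$ are ordered with points of $\Gamma$. Since $\mathcal A$ is unordered, the orbit of $P$ avoids this manifold. Hence $r\le1$.

If $r<1$, let $B_0$ be the basin of $\Gamma$, let $\vartheta$ be the usual asymptotic phase, and put $\tau_n=nT$.

If $r=1$, Takens' normal form [16] gives $C^2$ coordinates in which the return map is
$$(\xi,\eta)\mapsto\big(g(\xi),k(\xi)\eta\big),\qquad g'(0)=1,\quad k(0)=r_s .$$
The returns of $P$ have $\xi_n\neq0$, say $\xi_n\downarrow0$. Every point with $0<\xi\le\xi_0$ and small $\eta$ then converges to $\Gamma$. Let $B_0$ be the open set of states whose orbits enter this half-neighbourhood.

The intervals $[\xi_{n+1},\xi_n]$ are successive images of one another and have total length $\xi_0$. Because $\ln g'$ is Lipschitz, $(g^n)'\le C(\xi_n-\xi_{n+1})$ on $[\xi_1,\xi_0]$. The $\eta$-components and their derivatives decay geometrically. The distances between the $n$th returns of two orbits, and the derivatives of the $n$th iterate, are therefore locally uniformly summable.

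Let $\tau_n(X)$ be the successive crossing times of the section, and put $\tau_n=\tau_n(P)$. By the summability, $\tau_n-\tau_n(X)$ converges locally in $C^1$. Its limit modulo $T$ is the required $\vartheta(X)$.

The open sets $B_0$ belonging to different cycles, or to different sides of one cycle, are disjoint. As $W\setminus\{E\}$ is connected, it lies in a single one. Put $B=B_0\cup S$.

(b) An orbit starting near $S$ enters a small ball around $E$. It approaches $W$ there, and it can leave only near a fixed compact subset of $W\setminus\{E\}\subset B_0$. Convergence to $\Gamma$ is locally uniform on $B_0$. This proves (b) and shows that $B$ is open.

(c) The connected set $\pi W$ contains $\pi E$ and misses $\pi\Gamma$, so it lies inside $\pi\Gamma$. Let $c$ be a small circle around $E$ in $W$. The Jordan curves $\pi\Phi_{\tau_n}c$ surround $\pi E$ and converge uniformly to the loop $\pi\gamma(\vartheta(c))$. Thus $\vartheta$ winds once along $c$, and the curves eventually surround any given interior point of $\pi\Gamma$. That point belongs to $\pi W$.

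The last assertion follows from Lemma 1(d). ∎

### C. The critical dose

Let $S_+$ be the branch of $S$ with $u>u_E$, $v<v_E$ and $w>w_E$. Along it $\dot v=u-v>0$, so it is a graph $(\sigma(v),v,\rho(v))$ with decreasing $\sigma$ and $\rho$. Define

$$\Pi=\{X\in\Omega:\ u=\sigma(v)\},\qquad b(X)=\rho(v)-w .$$

Suppose $X$ is not ordered with $E$. Adding bromide cannot move it to $E$ or to the other branch of $S$. Hence, for $\beta>0$,

$$
X+\beta\mathbf e_w\in S\iff X\in\Pi\ \text{ and }\ b(X)=\beta. \tag{4}
$$

If such a state lies on $\Pi$, then $w<w_E$, so $b>0$. Subtracting the $u$-equation along $S_+$ gives

$$
\frac{d}{dt}\,[u-\sigma(v)]=\frac{(u-q)\,b(X)}{\epsilon_u}>0\qquad\text{on }\Pi. \tag{5}
$$

**Lemma 3.** *Every periodic orbit crosses $\Pi$ exactly once per period. Let $P_*$ be the crossing point of $\Gamma$, and put $J_*=b(P_*)$. Consider the states $X\in\mathcal A$ with $X+\beta\mathbf e_w\in S$.*

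- *For $0<\beta<J_*$ there is exactly one, and it lies in $W$.*
- *For $\beta=J_*$ the only one is $P_*$.*
- *For $\beta>J_*$ there is none in $W\cup\Gamma$.*

*Proof.* Follow $S_+$ backward in time. Then $v$ reaches zero in finite time unless the solution blows up first, and $w$ cannot blow up while $(u,v)$ is bounded. So $\pi S_+$ starts at $\pi E$ and leaves the interior of every projected periodic orbit. By (5) all crossings are transversal and have the same direction. There is therefore exactly one.

Now let $P,P'\in\mathcal A\cap\Pi$ with $v'<v$, so that $u'>u$. These states are not ordered, which forces $w'<w$. Also $\rho(v')>\rho(v)$, and hence $b(P')>b(P)$. Thus $b$ increases strictly outward along $\mathcal A\cap\Pi$. By Lemma 2(c), $W\cap\Pi$ is the arc between $E$ and $P_*$, and on it $b$ rises continuously from $0$ to $J_*$. ∎

From now on we shift $\vartheta$ and the parametrization of $\Gamma$ so that $\gamma(0)=P_*$.

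## IV. Filaments initiated by a single flash

In this section and the next, flashes are ideal and diffusion is omitted. Both simplifications are removed in Sec. VI.

### A. Singular sets become filaments

The *singular set* of a $C^1$ state field $Y$ is $Z=Y^{-1}(S)$. Call $Y$ *regular* if it is transversal to $S$ and $Z$ avoids the boundary of the layer. Then $Z$ is a link. Dark evolution changes neither $Z$ nor regularity, even if different columns evolve for different times.

We use the inclination lemma [17] in the following form. If a $C^1$ disc crosses $S$ transversally, its images under $\Phi_t$ contain pieces converging in $C^1$ to any given compact disc in $W$. The maps from these pieces back to the original disc tend to a constant in $C^1$. Both statements are uniform over compact families of discs.

With Lemma 2(c), it follows that $\vartheta\circ Y$ winds once around each component of $Z$. We orient $Z$ by this winding and the right-hand rule.

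**Lemma 4.** *Let $Y$ be regular, and let $A$ be a compact arc or a component of $Z$. Fibre a sufficiently thin tube around $A$ by transversal discs.*

*(a) For all large $\tau$, $\Phi_\tau Y$ embeds each disc, and each sufficiently $C^1$-close disc, as an unordered surface without ordered tangents.*

*(b) Let $C(p)$ be a curve that is closed as a subset of $\Omega$ and depends in a $C^1$ manner on the point $p$ of the tube. Suppose that for $p\in A$ it meets $\mathcal A$ only at one point of $W$, transversally to $W$. Then for all large $\tau$ the condition $\Phi_\tau Y(p)\in C(p)$ has exactly one solution on each disc. This solution is nondegenerate and tends to $A$.*

*Proof.* (a) At some time the image of a disc is $C^1$-close to $W$ near the image of its centre. By Lemma 1(a) the claim holds at that time if the disc is small. By (3) it persists.

(b) By Lemmas 1(a) and 2(c), $W$ is relatively open in $\mathcal A$. For a thin tube, all sets $\mathcal A\cap C(p)$ therefore lie in one compact set $W_0\subset W$. At any solutions, the states $\Phi_\tau Y(p)$ accumulate in $W_0$ as $\tau\to\infty$.

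Choose a compact disc $W_1\subset W$ with $W_0$ in its interior. Parametrize by $P\in W_1$ the piece supplied by the inclination lemma. On this piece the condition converges in $C^1$ to $P\in C(p_0)$, where $p_0$ is the centre of the transversal disc. The limit has one nondegenerate solution, and hence so does the condition for large $\tau$.

The rest of the disc contributes nothing. By (a) the image of the whole disc projects injectively under $\pi$, and the piece already covers a neighbourhood of $\pi W_0$. ∎

**Corollary.** *Let $Y$ be regular, and let the reference point be enclosed by $\pi\Gamma$. For all large $\tau$, the filament of $\Phi_\tau Y$ is cut out transversally, is isotopic to $Z$, and tends to $Z$. The pair $(u,v)$ winds once around it. Outside any neighbourhood of $Z$, $(u,v)$ approaches the complement of the interior of $\pi\Gamma$.*

*Proof.* Apply Lemma 4(b) with $C$ the line parallel to $\mathbf e_w$ over the reference point. The winding follows because $\pi\Phi_\tau Y$ is injective on each transversal disc. Away from $Z$, use Lemmas 1(c) and 2(c). ∎

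### B. What one flash can write

By Lemmas 1 and 3, the orbit of a uniform state $X_0\notin S$ eventually ceases to be ordered with $E$ and then crosses $\Pi$. Fix such a crossing $P_0$ at time $t_0>0$, and put $J_0=b(P_0)$. Choose the masks

$$t_1(x)=t_0+\kappa G(x),\qquad J_1(x)=J_0e^{h_1(x)},$$

where $G$ and $h_1$ are smooth, $0$ is a regular value of $G$, and $\kappa\neq0$ is small. Just after its pulse, the point $(x,\zeta)$ is in the state

$$
\Phi_{\kappa G(x)}P_0+J_0e^{h_1(x)-\zeta}\,\mathbf e_w. \tag{6}
$$

By (4) and (5) this field is transversal to $S$, with singular set

$$
Z_1=\{G(x)=0,\ \zeta=h_1(x)\}. \tag{7}
$$

For a circular zero set of $G$ and a constant dose, this is a planar ring at depth $z=\mu^{-1}\ln(J_1/J_0)$. It lies inside the layer exactly when $J_0<J_1<J_0e^{\mu d}$. The two bounds are the thick-layer counterparts of the regions of too weak and too strong illumination in Ref. [6]. A nonconstant $h_1$ inclines or bends the ring.

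We define the constant in the Theorem by

$$
M=\sup\{M':\ P_0+J_0e^{a}\mathbf e_w\in B\ \text{ for all } |a|\le M'\}. \tag{8}
$$

It is positive because $B$ is open and contains $S$. It is infinite if $B=\Omega$.

**Proposition 1.** *Suppose the state before a flash is independent of depth and avoids $S$. If the field after the flash is regular, its singular set is a trivial link.*

*Proof.* After the flash, the states of one column are distinct points of a line parallel to $\mathbf e_w$. By Lemma 1(b) this line meets $S$ at most once. So $Z$ projects injectively to the horizontal plane and has a diagram without crossings. ∎

This covers uniform states as well as vertical cylindrical waves, for all masks.

## V. Filaments cut by a second flash

**Proposition 2.** *Let $0<M'<m$. Let $Y$ be a regular field with singular set $Z_1\subset\{\zeta<M'\}$, and suppose $Y\in B$ for $\zeta\le M'$.*

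*Let $h:Q\to(0,M')$ be smooth. Suppose $Z_1$ meets the graph $\zeta=h(x)$ transversally, at points called junctions, and that $h$ is constant near each junction. Let $\Lambda$ be a system of disjoint arcs and closed curves on the graph which, together with the parts of $Z_1$ below the graph, forms an oriented link $L'$ in the interior of the layer.*

*Then there is an ideal flash after which the field is regular, with singular set isotopic to $L'$ and arbitrarily close to it. Away from the junctions the approximation is in $C^1$.*

*Proof.* Count time from the instant at which the field is $Y$. The phase on the graph, $\vartheta_h(x)=\vartheta(Y(x,h(x)))$, is defined except at the junctions.

**Step 1. Discs around the junctions.** Parametrize a small circle $c$ around $E$ in $W$ by $\theta\in\mathbb R/T\mathbb Z$, so that $\vartheta(c(\theta))=\theta+p(\theta)$ with $p$ real and periodic. The curve $\tilde c(\theta)=\Phi_{-p(\theta)}c(\theta)$ satisfies $\vartheta(\tilde c(\theta))=\theta$. It is therefore an embedded $C^1$ circle around $E$ in $W$.

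By the inclination lemma, late images of a horizontal disc at the $j$th junction contain a $C^1$-close copy of $\tilde c$. The preimage of this copy bounds an arbitrarily small disc $D_j$ around the junction. Along $\partial D_j$ the phase $\vartheta_h$ has nonzero derivative and winds once, so it vanishes at exactly one point $x_j$.

Reroute $\Lambda$ within the horizontal plane near the junction. It should leave $D_j$ only at $x_j$ and follow the curve $\vartheta_h=0$ there. This is a small isotopy of $L'$.

Take the $D_j$ small, and then $\ell>0$ small, so that two conditions hold. First, $Z_1$ crosses each cylinder
$$V_j=D_j\times[h-\ell,h+\ell]$$
from top to bottom without touching its side, and elsewhere keeps a vertical distance greater than $\ell$ from the graph. Second, Lemma 4(a) applies to all horizontal sections of $V_j$.

**Step 2. The masks.** Let $Q'$ be $Q$ with the interiors of the $D_j$ removed. We construct a $C^1$ function $\psi:Q'\to\mathbb R/T\mathbb Z$ that equals $\vartheta_h$ near each $\partial D_j$ and has the projection of $\Lambda$ as its regular zero set.

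Each arc of $\Lambda$ starts at a junction where $Z_1$ rises and ends at one where $Z_1$ descends. The windings of $\vartheta_h$ at its two ends are therefore opposite. Consequently $\vartheta_h$ increases towards the same side of the arc at both ends. On a closed component we are free to choose this side, and the choice fixes the orientation of the resulting singular curve.

Cut $Q'$ along $\Lambda$. Prescribe the values $0$ and $T$ on the two sides of each cut, with nonzero normal derivative. Extend by a partition of unity with values in $(0,T)$. This gives $\psi$.

The function $\psi-\vartheta_h$ has zero winding around every hole, so it lifts to a real function $t(x)$ on $Q'$. This lift is constant near each $\partial D_j$, and we extend it as a constant over $D_j$. After adding a multiple of $T$ we have $t(x)\ge0$. The masks are

$$
t_2(x)=\tau_n+t(x),\qquad J_2(x)=J_*e^{h(x)},\tag{9}
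$$

with $n$ large. The local dose is $\beta=J_*e^{h(x)-\zeta}$. It exceeds $J_*$ above the graph and is smaller than $J_*$ below it. The new singular set is

$$
Z^{(n)}=\{p=(x,\zeta):\ \Phi_{\tau_n+t(x)}Y(p)+\beta(p)\,\mathbf e_w\in S\}. \tag{10}
$$

**Step 3. Where singular points can lie.** Let $p_n\in Z^{(n)}$ tend to $p$. Along a subsequence the states just before the flash tend to some $P\in\mathcal A$. Since $S$ is closed, $P+\beta(p)\mathbf e_w\in S$.

If $p$ were above the graph, Lemma 2(b) would give $P\in W\cup\Gamma$. As $\beta>J_*$ there, this contradicts Lemma 3. If $p$ is below the graph, Lemma 3 gives $P\in W$, and then $p\in Z_1$ by Lemma 1(c). So $Z^{(n)}$ accumulates only on the graph and on the parts of $Z_1$ below it.

**Step 4. The three kinds of pieces.**

*Near the graph.* On the set $x\in Q'$, $|\zeta-h|\le\ell$, Lemma 2(a) shows that the field in (10) converges in $C^1$ to

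$$\gamma\big(\vartheta(Y(p))+t(x)\big)+J_*e^{h(x)-\zeta}\,\mathbf e_w .$$

By Lemma 3 this lies on $S$ exactly when $\zeta=h(x)$ and $\psi(x)=0$. It is transversal to $S$ there, by (5) and because $\psi$ has a regular zero set. In this region $Z^{(n)}$ is thus a transversal, $C^1$-close copy of $\Lambda$. It meets the side of each $V_j$ once.

*Below the graph.* Along the parts of $Z_1$ with $\zeta-h\ge\ell/2$, apply Lemma 4(b) with
$$C(p)=\{X:\ \Phi_{t(x)}X+\beta(p)\mathbf e_w\in S\}.$$
By Lemma 3 this curve meets $\mathcal A$ at one point of $W$. The intersection is transversal, because the tangents of $S$ are ordered and those of $W$ are not. So $Z^{(n)}$ is a transversal, $C^1$-close copy of these arcs. Using horizontal discs near the junctions, we see that it meets the bottom of each $V_j$ once.

*At a junction.* On a horizontal section of $V_j$, both the flash time and the dose are constant. By Lemma 4(a) the section is mapped to an unordered surface, and translation by $\beta\mathbf e_w$ keeps it unordered. This surface meets the ordered curve $S$ at most once, and transversally.

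Hence $Z^{(n)}\cap V_j$ is a compact one-dimensional manifold on which $\zeta$ is injective. It contains no closed curve. By Step 3 it does not reach the top of $V_j$, so its only endpoints are the two found above. It is a single arc, monotone in depth.

**Step 5. The link type.** In each ball $V_j$, both $Z^{(n)}$ and the rerouted $L'$ consist of one arc from the bottom to the side, along which the depth never increases. Such arcs are unknotted. Outside the balls the two links are $C^1$-close. They are therefore isotopic, and they are as close as we please when the $D_j$ and $\ell$ are small and $n$ is large. ∎

## VI. Initiation of an arbitrary link in a PBZ layer

We now prove the Theorem.

### A. Choice of the two flashes

Choose $M'<\min(M,m)$ larger than the greatest depth of $L$. Orient $L$, and perturb it so that its vertical projection is a regular diagram. At each crossing select a short arc of the deeper strand, called an *underpass*.

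The rest of the link, $\Lambda$, projects injectively. It therefore lies on a graph $\zeta=h(x)$ with $0<h<M'$. After another small perturbation, which may introduce corners, we can assume the following. The function $h$ is constant near the ends of each underpass. The underpass leaves the graph transversally at these ends, and between them it lies strictly below the graph.

Close each underpass by a return arc that lies above the graph and whose projection runs closely along its left side. This gives smooth loops whose projections are disjoint, embedded, not nested, and all counterclockwise. The loops can thus be written in the form (7), with $0<h_1<M'$ and with $G<0$ inside each projected loop.

The first flash (6) creates exactly these loops. It gives them all the same sense of orientation, and we choose the sign of $\kappa$ so that this sense agrees with $L$. By (8), for small $|\kappa|$ the resulting field lies in $B$ for $\zeta\le M'$.

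Proposition 2 now supplies the second flash. Afterwards the field is regular, and its singular set is isotopic to $L$ and arbitrarily close to it.

If $B=\Omega$, the initial field need not be uniform. In that case the first flash is also taken from Proposition 2, with empty $Z_1$ and with the oriented loops as $\Lambda$. It produces $C^1$-close loops, and the ends of the remaining strands are adjusted to the slightly displaced junctions. This covers, in particular, a resting profile under background light that decays with depth.

### B. Finite pulse duration

Rescale time by $s$ during a pulse. The kinetics becomes $X'=sF(X)+\beta\chi_1\mathbf e_w$, which depends smoothly on $s$. The pulse map therefore converges to the ideal flash in $C^1$, jointly in $X$ and $\beta$.

The field after both flashes is a composition of two pulse maps and dark flows. For small $s$ it is thus $C^1$-close to the ideal one. It is regular, and its singular set is isotopic to $L$ and close to it.

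Fix such an $s$. The Corollary gives a time $T_0$ after which (a) and (b) hold, with tolerance $\varepsilon/2$, for the solution $U^0$ without diffusion.

### C. Diffusion

In the scaled coordinates, (1) reads

$$
\partial_tU=F(U)+I\,\mathbf e_w+\mu^2\mathsf D\,\nabla^2U,\qquad \mathsf D=\mathrm{diag}(1,0,\delta),
$$

with $I=\phi/\epsilon_w$ and $\mu=m/d$. The maximum principle bounds $U$ on $[0,T_1]$ independently of $\mu$.

Reflect evenly across the faces of the layer. The initial field and $I$ become periodic and Lipschitz in space, and they are $C^1$ away from the mirror planes.

The semigroup $H_t=\exp(\mu^2t\mathsf D\nabla^2)$ is a contraction in the supremum norm and commutes with $\nabla$. As $\mu\to0$ it tends to the identity, uniformly on compact sets of continuous functions. Duhamel's formula and Gronwall's inequality then show that $U\to U^0$ uniformly and that $\nabla U$ stays bounded.

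Let $\omega$ be a smooth cutoff that vanishes near the mirror planes and equals one near the filament of $U^0$. The commutator of $\omega$ with $H_t$ has norm $O(\mu\sqrt t)$. Therefore $V=\omega\nabla U$ satisfies

$$
V(t)=H_tV(0)+\int_0^tH_{t-t'}\big[DF(U)V+\omega\,\mathbf e_w\nabla I\big]\,dt'+O(\mu).
$$

The continuous function $\omega\nabla U^0$ solves the same equation with $H$ replaced by the identity, $U$ replaced by $U^0$, and no error term. A second application of Gronwall's inequality gives $V\to\omega\nabla U^0$ uniformly on $[0,T_1]$.

On $[T_0,T_1]$ the filament of $U^0$ is cut out transversally. Outside a neighbourhood of it, $\pi U^0$ stays a positive distance from the reference point. Uniform convergence everywhere and $C^1$ convergence near the filament therefore carry (a) and (b) over to $U$ for large $d$. This proves the Theorem. ∎

Subsections B and C apply equally to one flash. By Proposition 1, a single short flash that turns a uniform state into a regular field yields only a trivial link in a thick layer. In this regime, two is the least number of flashes that produces a nontrivial knot or link.

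## VII. Conclusion

Illumination from one side, attenuated according to the Lambert–Beer law, can initiate every knot and link type in the modified complete Oregonator. This extends the optical initiation of planar and inclined rings [4–6] and of threaded rings [7] to arbitrary closed filaments, and the number of flashes is minimal.

The masks (6) and (9) are built from the link diagram and from the dark kinetics alone. In both of them the logarithm of the dose sets the depth of a strand, and the timing sets its horizontal course. All the intersections involved are transversal, so the construction tolerates $C^1$-small errors in the masks and in the initial state.

The result has three limitations. First, it is asymptotic in the thickness and gives no numerical threshold, so it does not replace the thin-layer diagram of Ref. [6]. Second, the depth $M$ is shown to be positive, and infinite when the dark cycle is unique and linearly stable. We have not proved the latter property for the parameters of Ref. [6]. Third, the Theorem concerns initiation and a finite subsequent time in the dark, oscillatory medium. The background light can be restored at any moment of that interval, but the later evolution of the knot under filament tension and boundary interaction is not addressed here.
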